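# Localization algebras and proper Dirac morphisms for locally compact groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishikawa proved that, for a locally compact group, the forget-control map of the representable localization algebra induces the Baum–Connes assembly map on the K-theory of crossed products. We extend this to all second countable locally compact Hausdorff groupoids with Haar system. For the universal proper space we prove a stronger statement, new also for groups: before crossed products are taken, the forget-control map is isomorphic in equivariant KK-theory to the Dirac morphism. To do this we construct, for every such groupoid, a Dirac morphism whose source is a proper algebra.

## 1. Introduction

Throughout, $G$ is a second countable locally compact Hausdorff groupoid with a Haar system and unit space $Z$. We put $\mathbf 1=C_0(Z)$. The anchor map of a $G$-space $X$ is written $p:X\to Z$.

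### Known results

Localization algebras are due to Yu [Y]. Let $G$ be a group and $X$ a proper $G$-space. Nishikawa [N, Theorem A] identified $K_*(RL_c^*(H_X\otimes B)\rtimes_rG)$ with the equivariant K-homology of $X$ with coefficients in $B$. He also identified evaluation at $t=1$ with the assembly map.

He observed that for $X=\underline EG$ the evaluation map can be regarded as the Meyer–Nest Dirac morphism, but only "at a formal level". For discrete groups he showed that the coefficient $B$ can be moved outside the localization algebra, in the K-theory of crossed products [N, Theorem E].

Guo [Gu] introduced localization algebras for étale groupoids. He compared them with KK-theory for equivariant coarse groupoids and their Rips complexes.

Dirac morphisms are known to exist in the following cases:

- groups and transformation groupoids (Meyer–Nest [MN]);
- étale groupoids (Bönicke–Proietti [BP]);
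- groupoids for which $\underline EG$ has a suitable Kasparov dual (Emerson–Meyer [EM]).

Whether the source can always be chosen proper is left open in [MN], and is still a hypothesis in [BP].

### New results

In §5 we define a localization algebra $L_X(B)$ with a forget-control morphism $\varepsilon_B:L_X(B)\to B$. We assume that $X$ is proper and that $p$ is open. Openness is automatic for groups, and $\underline EG$ always has a model with open anchor map. For groups, $L_X(B)$ is exactly $RL_c^*(H_X\otimes B)$.

The algebra $L_X(B)$ is a directed union of separable $G$-algebras $A'$. We treat it as an ind-object of $KK^G$, so that $KK^G(A,L_X(B))=\varinjlim KK^G(A,A')$. A *$KK^G$-equivalence* is a morphism inducing bijections on $KK^G(A,-)$ for all separable $A$.

**Theorem 1.** Let $X$ be a proper $G$-space with open anchor map, and $B$ a separable $G$-algebra. There is an isomorphism, natural in $X$ and $B$,
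$$\sigma:\varinjlim_{Y\subset X\ G\text{-compact}}KK^G_*(C_0(Y),B)\longrightarrow K_*(L_X(B)\rtimes_rG),$$
such that $\varepsilon_{B*}\circ\sigma$ is the Baum–Connes assembly map.

**Theorem 2.** There are a separable proper $G$-algebra $P$ and a class $D\in KK^G(P,\mathbf 1)$ such that $p^*D$ is invertible in $KK^{G\ltimes X}$ for every proper $G$-space $X$.

**Theorem 3.** Let $X$ be a model of $\underline EG$ with open anchor map. There is a $KK^G$-equivalence, natural in $B$,
$$\lambda_B:P\otimes B\longrightarrow L_X(B)\qquad\text{with}\qquad \varepsilon_B\circ\lambda_B=D\otimes 1_B .$$
The canonical map $L_X(\mathbf 1)\otimes B\to L_X(B)$ is also a $KK^G$-equivalence.

**Corollary 4.** Let $X=\underline EG$ be as in Theorem 3.

1. The assembly map of $G$ with coefficients in $B$ is isomorphic to $D_*:K_*((P\otimes B)\rtimes_rG)\to K_*(B\rtimes_rG)$.
2. The algebras $KK^G$-equivalent to proper ones form a localizing subcategory, complementary to $\{N:p^*N\cong0\}$. For groups, it is the category $\langle\mathcal{CI}\rangle$ of [MN], and $D$ is their Dirac morphism.
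3. Let $L^0\subset L_X(\mathbf 1)$ be the kernel of evaluation at $1$. The assembly map with coefficients in $B$ is bijective if and only if $K_*((L^0\otimes B)\rtimes_rG)=0$.
4. If $G$ is a group, every element of $KK^G(\mathbb C,\mathbb C)$ that is localized in the sense of [N] factors through a proper algebra.

Part 3 removes the discreteness assumption from [N, Corollary F]. Part 4 shows that the hypothesis of [N, Theorem C(2)] implies the existence of a $\gamma$-element. This is the converse of [N, Theorem D].

The main new construction is in §4.2. It borrows the functional calculus $f(\mathsf x+b)$ from Higson–Kasparov [HK], averages over tensor factors as in Størmer's de Finetti theorem [St], and the "mass greater than $1/2$" device of Kasparov–Skandalis [KS].

## 2. Conventions and standard facts

Spaces are second countable, locally compact and Hausdorff. Hilbert modules are countably generated. Apart from localization algebras, $G$-algebras are separable. Maps between them are $C_0(Z)$-linear.

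The tensor product of $G$-algebras is the maximal one over $Z$. For groups, the proofs work unchanged with the minimal one. We put $I=[1,\infty)$ and write $a\sim b$ if $\|a_t-b_t\|\to0$ as $t\to\infty$. "Completely positive contractive" is abbreviated to c.p.c.

An *$X$-algebra* is a $G\ltimes X$-algebra. It is *proper* if $X$ is. For an $X$-algebra $A$, the functor $A\otimes-$ factors through $p^*$.

An *$X$-module over $B$* is a $G$-Hilbert $B$-module with a nondegenerate equivariant representation of $C_0(X)$. The Morita class $K(\mathcal E)\to B$ of a $G$-Hilbert $B$-module is usually suppressed.

For a fibrewise object $T$, we write ${}^gT$ for $T_{s(g)}$ transported to the fibre at $r(g)$. Integrals $\int dg$ are over range fibres. Every proper $G$-space has a cutoff function $c\ge0$ [Tu]. This means that $\int({}^gc)^2dg=1$ and that $\operatorname{supp}c$ meets $G$-compact sets in compact sets. Full and reduced crossed products of proper algebras agree.

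We use the following facts about Le Gall's category $KK^G$ [LG].

**(F1)** It is triangulated and has countable direct sums. Extensions with an equivariant c.p.c. section ("semisplit") give exact triangles. Tensor products, pullbacks, forgetful functors and reduced descent preserve triangles and sums [BP, §1], [PY].

**(F2)** Every homotopy invariant, split exact, stable functor to an additive category factors through $KK^G$ [PY, Proposition A.4]. Every morphism is a composite of $*$-homomorphisms and inverses of $KK^G$-invertible $*$-homomorphisms [La, Appendix].

**(F3)** Let $A$ be the closure of an increasing union of $G$-algebras $A_n$ with equivariant conditional expectations $A\to A_n$. Then $A$ is their homotopy colimit, so compatible classes in $KK^G(A_n,B)$ extend to $A$. This is [MN, Lemma 2.7]. Its proof shows that the telescope extension is semisplit, so by (F1) it applies to groupoids.

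We also use Higson's theorem [Hi]: a stable, split exact functor from separable $C^*$-algebras to abelian groups is homotopy invariant.

**Algebras of paths.** Let $C$ be a $G$-algebra with action $\alpha:s^*C\to r^*C$. Let $A\subset C_b(I,C)$ be a closed nondegenerate $C_0(Z)$-submodule. Let $A^r\subset C_b(I,r^*C)$ be the closed span of the paths $f\otimes a$ with $f\in C_0(G)$ and $a\in A$. Define $A^s$ likewise, and call $A$ *invariant* if $\alpha(A^s)=A^r$. For a group, this says that $G$ preserves $A$ and acts continuously on it.

Invariance passes to closed sums, products and adjoints, and to closures of images under bounded families of equivariant maps.

An invariant $C^*$-subalgebra $A$ is a $G$-algebra, and a homomorphism into $A$ is equivariant if all its evaluations are. Indeed, the fibre norms of $A$ are
$$\|a_z\|=\inf_{O\ni z\text{ open}}\ \sup_{t\in I,\ z'\in O}\|a(t)_{z'}\|.$$
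Since $r$ is open, $r^*A\to A^r$ is therefore isometric. The same holds for $s$ and for the pullbacks to $G^{(2)}$. This gives the action and its cocycle identity.

**Asymptotic morphisms** (compare [Th]). In this paper an *asymptotic morphism* is an exactly equivariant c.p.c. map $\psi:A\to C_b(I,B)$ with $\psi(ab)\sim\psi(a)\psi(b)$. Put
$$E_\psi=\{(a,f)\in A\oplus C_b(I,B):f\sim\psi(a)\}.$$
The projection $q:E_\psi\to A$ is semisplit with contractible kernel. So we may define
$$[\psi]=\mathrm{ev}_1\circ q^{-1}\in KK^G(A,B).$$
This class depends only on $\psi$ modulo $\sim$. It is compatible with $*$-homomorphisms on either side, and hence homotopy invariant. It is also compatible with pullbacks and stabilization.

## 3. Proper spaces

Put $\mathcal V=L^2(G)\otimes\ell^2$. On a proper $G$-space $X$, the formula $\zeta(x)(g)=c(g^{-1}x)$ defines a continuous equivariant field of unit vectors
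$$\zeta(x)\in L^2(G)_{p(x)}\subset\mathcal V_{p(x)}.$$

**Lemma 3.1.** If $X$ is proper, every $X$-module $\mathcal E$ over $B$ admits an invariant adjointable isometry into $\mathcal V\otimes B$. If $\mathcal F$ is a full $G$-Hilbert $B$-module, then $\mathcal V\otimes\mathcal F\cong\mathcal V\otimes B$ equivariantly.

*Proof.* Any adjointable isometry $J:\mathcal E\to\mathcal E'$ gives an invariant one
$$L^2(G)\otimes\mathcal E\to L^2(G)\otimes\mathcal E',\qquad v\mapsto(g\mapsto{}^gJ\,v(g)).$$
For the first claim, take $J:\mathcal E\to\ell^2\otimes B$ from Kasparov's stabilization theorem. Then precompose with the isometry $\mathcal E\to L^2(G)\otimes\mathcal E$ defined by $\zeta$. For the second, use a nonequivariant unitary $\ell^2\otimes\mathcal F\cong\ell^2\otimes B$, which exists by fullness. ∎

Since $L^2(G)$ is full, $\mathcal V\cong C_0(Z,V)$ as a Hilbert module, where $V=\ell^2$. The action becomes a strongly continuous homomorphism $G\to U(V)$.

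Let $\Delta$ be the weak\*-compact space of positive functionals of norm at most $1$ on $K(V)$. The subset $\Delta_0=\{\omega:\|\omega\|>1/2\}$ is open and convex.

**Lemma 3.2.** The space $X_0=Z\times\Delta_0$ is a model of $\underline EG$ with open anchor map.

*Proof.* Let $C\subset X_0$ be compact, and extend functionals normally to $\mathcal L(V)$. A function $\chi\in C_c(G)$ with $0\le\chi\le1$ acts on $\mathcal V$ by multiplication. The functions $(z,\omega)\mapsto\omega(\chi_z)$ are lower semicontinuous and increase to $\|\omega\|$ as $\chi$ increases to $1$. So one of them exceeds $1/2$ on $C$.

Suppose that $x$ and $gx=(z,\omega)$ both lie in $C$. Then $\omega(\chi_z+{}^g\chi)>1$, so the supports of $\chi_z$ and ${}^g\chi$ meet. Hence $g\in(\operatorname{supp}\chi)(\operatorname{supp}\chi)^{-1}$, which proves properness.

Every proper space maps to $X_0$ by the vector states of $\zeta$. Any two equivariant maps into $X_0$ are homotopic by convexity. ∎

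**Lemma 3.3.** Let $X$ be proper with open anchor map. There are an $X$-module $H$ over $\mathbf 1$ and equivariant unit vectors $\xi_t(x)\in H_{p(x)}$, continuous in $(t,x)\in I\times X$, with the following properties.

(a) For each compact $C\subset X$, there is $\chi\in C_c(X)$ with $\chi\xi_t(x)=\xi_t(x)$ for all $x\in C$ and $t\in I$.

(b) For each $G$-compact $Y\subset X$ and each $\phi\in C_0(X)$, we have $\sup_{x\in Y}\|(\phi-\phi(x))\xi_t(x)\|\to0$.

*Proof.* Since $p$ is open, there is a continuous family of measures $\mu_z$ with supports $p^{-1}(z)$ [Bl]. Choose a proper metric $d$ on $X$. Let $b_t(x,\cdot)$ be the function $\max(0,1/t-d(x,\cdot))$, normalized in $L^2(\mu_{p(x)})$.

Let $H_z$ be the $L^2$-space of pairs $(g,y)$ with $r(g)=z$ and $s(g)=p(y)$, for the measure $d\mu_{s(g)}(y)\,dg$. Let $G$ translate the variable $g$, and let $\phi$ act by multiplication by $\phi(gy)$. Put
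$$\xi_t(x)(g,y)=c(g^{-1}x)\,b_t(g^{-1}x,y).$$
These are continuous equivariant unit vectors.

Suppose $x\in C$ and $\xi_t(x)(g,y)\neq0$. Then $g$ lies in a fixed compact set and $d(g^{-1}x,y)\le1/t$. So $gy$ lies in a fixed compact set $C'$, and $d(gy,x)\to0$ uniformly. This proves (a), and it proves (b) over compact sets.

Finally let $Y=GC$. If $x_0\in C$ and $\phi\,\xi_t(kx_0)\ne0$, then $kC'$ meets $\operatorname{supp}\phi$. For $\phi\in C_c(X)$, properness therefore shows that both terms in (b) vanish outside a compact subset of $Y$. ∎

We replace $(H,\xi_t)$ by $(H\otimes\mathcal V,\xi_t\otimes\zeta)$ and keep this choice from now on. For any $X$-module $\mathcal E$, the fields $\xi_t$ define invariant isometries
$$W_t:\mathcal E\to H\otimes\mathcal E .$$
Let $C_0(X)$ act on $H\otimes\mathcal E$ through $H$. Then
$$(\phi W_t-W_t\phi)\chi\sim0\qquad(\phi,\chi\in C_0(X)).\tag{1}$$

For an $X$-algebra $A$ we obtain equivariant homomorphisms
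$$\eta_t:A\to K(H)\otimes A,\qquad \eta_t(a)=W_taW_t^*.$$
Each $\eta_t$, followed by the Morita class, is $1_A$. The path $\eta_t(a)$ asymptotically commutes with $C_0(X)$ acting on $H$.

## 4. Proof of Theorem 2

In this section $X=X_0$. This case suffices, because every proper space maps to $X_0$.

### 4.1. Removing a nonequivariant section

**Lemma 4.1.** Let $E\subset C_b(I,C)$ be a separable invariant algebra containing $C_0(I,C)$. Suppose that $Q=E/C_0(I,C)$ is an $X$-algebra. Suppose also that $q:E\to Q$ has a $C_0(Z)$-linear c.p.c. section $\tau$, not necessarily equivariant. Then there is $\delta\in KK^G(Q,C)$ with $p^*(\delta\circ q)=p^*\mathrm{ev}_1$.

*Proof.* We also write $q$ for its stabilizations and pullbacks. For $\ell\in I$ and $a\in C_c(X)Q$, put
$$\Phi_\ell(a)=\int{}^gc\;(\mathrm{id}\otimes{}^g\tau)(\eta_\ell(a))\;{}^gc\;dg\ \in K(H)\otimes E,$$
where ${}^gc$ acts on $H$. The integrand is compactly supported by Lemma 3.3(a). Since $\int({}^gc)^2dg=1$, the maps $\Phi_\ell$ extend to equivariant c.p.c. maps on $Q$. They are point-norm continuous in $\ell$. Since $\eta_\ell(a)$ asymptotically commutes with $C_0(X)$, we have $q\Phi_\ell(a)-\eta_\ell(a)\to0$.

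Over $X$ we can average the section itself. The formula $\bar\tau_x=\int c(g^{-1}x)^2\,{}^g\tau\,dg$ defines an equivariant c.p.c. section of $p^*q$. In particular $p^*q$ is invertible. Put $\Psi_\ell=(\mathrm{id}\otimes\bar\tau)\circ p^*\eta_\ell$.

Let $a,b$ and $a',b'$ range over countable dense subsets of $Q$ and $p^*Q$. Consider the countably many continuous paths $\ell\mapsto y(\ell)$ given by
$$\Phi_\ell(ab)-\Phi_\ell(a)\Phi_\ell(b),\qquad \Psi_\ell(a')-p^*\Phi_\ell(a'),\qquad \Psi_\ell(a'b')-\Psi_\ell(a')\Psi_\ell(b').$$
For the first two kinds, $qy(\ell)\to0$. For the third, $qy(\ell)=0$.

Each $y(\ell)$ is itself a function of $t$, and $\limsup_t\|y(\ell)_t\|\le\|qy(\ell)\|$. This holds uniformly for $\ell$ in a compact interval. By a diagonal argument, there is a continuous nondecreasing function $\ell(t)\to\infty$ such that all our paths satisfy
$$\limsup_{t\to\infty}\ \sup_{\ell\le\ell(t)}\big(\|y(\ell)_t\|-\|qy(\ell)\|\big)\le0 .$$

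The first kind of path shows that $\psi_t(a)=\Phi_{\ell(t)}(a)_t$ is an asymptotic morphism. Put $\delta=[\psi]$. The second kind shows that $p^*\psi_t\sim\mathrm{ev}_t\Psi_{\ell(t)}$. The third shows that $\mathrm{ev}_t\Psi_{1+\vartheta(\ell(t)-1)}$, for $\vartheta\in[0,1]$, is a homotopy of asymptotic morphisms. At $\vartheta=0$ its class is $[\bar\tau]=p^*\mathrm{ev}_1\circ(p^*q)^{-1}$. ∎

### 4.2. A morphism that splits over $X$

**Proposition 4.2.** There are an $X$-algebra $P_0$ and a class $D_0\in KK^G(P_0,\mathbf 1)$ such that $p^*D_0$ has a right inverse $\Theta$.

*Proof.* We construct algebras $C$ with point-norm continuous actions of $U(V)$. Each gives a $G$-algebra $C_0(Z,C)$, which we denote by the same letter. A c.p.c. map between such algebras gives a $C_0(Z)$-linear one. Gradings serve only to construct the algebras. All KK-groups are those of the underlying ungraded algebras.

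*Step 1: one tensor factor.* Let $\mathcal H=\mathbb C\Omega\oplus V\oplus V$, graded so that only the last summand is odd. Identify $V$ with the middle summand. Let $M_2=M_2(\mathbb C)$ act on $V\oplus V$ in the usual way and by zero on $\Omega$. Put
$$\mathcal T=K(\mathcal H)+M_2 .$$

Write $e_v$ for the projection onto a unit vector $v$. The algebra $\mathcal T$ is unital and contains the grading projections $e_+=e_\Omega+e_{11}$ and $e_-=e_{22}$. The split extension $K(\mathcal H)\to\mathcal T\to M_2$ gives a class $d_1\in KK^G(\mathcal T,\mathbf 1)$ that is the Morita class on $K(\mathcal H)$ and zero on $M_2$. Thus $d_1[e_+]=1$ and $d_1[e_-]=0$.

For a unit vector $v\in V$, let $R_v=1-(\Omega-v)(\Omega-v)^*$. This is the reflection exchanging $\Omega$ and $v$. Put
$$F_v=R_v(e_{12}+e_{21})R_v\in\mathcal T .$$
Then $F_v$ is odd and self-adjoint, and $F_v^2=1-e_v$. It depends norm-continuously and equivariantly on $v$.

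*Step 2: the target algebra.* Let $\mathcal S=C_0(\mathbb R)$, graded by parity, with coordinate function $\mathsf x$. Using graded tensor products, put
$$\mathcal B=\mathcal T^{\hat\otimes\infty},\qquad \mathcal A_n=\mathcal S\hat\otimes\mathcal T^{\hat\otimes n},\qquad \mathcal A=\mathcal S\hat\otimes\mathcal B .$$

The grading of $\mathcal T$ is inner, so $\mathcal A_{n+1}\cong\mathcal A_n\otimes\mathcal T$. Under this isomorphism the inclusion of $\mathcal A_n$ becomes
$$a\mapsto a\otimes e_++\gamma(a)\otimes e_-,$$
where $\gamma$ is the grading automorphism. Hence $1\otimes d_1$ is a left inverse of this inclusion.

The even invariant state defined by $\Omega$ gives equivariant conditional expectations $\mathcal A\to\mathcal A_n$. By (F3), the inclusion $\mathcal S\to\mathcal A$ therefore has a left inverse $d\in KK^G(\mathcal A,\mathcal S)$.

*Step 3: averages.* Let $w(n)$ be the uniform probability measure on $\{1,\dots,n\}$. Interpolate linearly to define $w(t)$ for $t\in I$. Write $a_i\in\mathcal B$ for $a\in\mathcal T$ placed in the $i$-th factor. For even $k$ and odd $a$ in $\mathcal T$, put
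$$m(k)_t=\sum_iw_i(t)\,k_i,\qquad \kappa(a)_t=\sum_iw_i(t)^{1/2}\,a_i .$$

Odd elements in different factors anticommute. So for odd $a,b$,
$$\kappa(a)\kappa(b)+\kappa(b)\kappa(a)=m(ab+ba).\tag{2}$$
For the same reason, $\|\sum_ic_ia_i\|\le2\|a\|(\sum_ic_i^2)^{1/2}$ for odd $a$ and real $c_i$. Thus $m$ and $\kappa$ are bounded linear maps into $C_b(I,\mathcal B)$. Since $\max_iw_i(t)\to0$, we also have
$$[m(k),m(k')]=\sum_iw_i^2[k,k']_i\sim0,\qquad [m(k),\kappa(a)]=\sum_iw_i^{3/2}[k,a]_i\sim0 .$$

Let $M\subset C_b(I,\mathcal B)$ be generated by $C_0(I,\mathcal B)$ and all $m(k)$ and $\kappa(a)$. It is separable, graded and unital, and $U(V)$ acts continuously on it. In $\bar M=M/C_0(I,\mathcal B)$ the elements $m(k)$ are central.

The algebra $\mathcal S\hat\otimes\bar M$ is nuclear. To see this, let $\bar M_n$ be generated by all $m(k)$ and by $\kappa(a)$ for $n$ chosen self-adjoint odd elements $a$. In an irreducible representation of $\mathcal S\hat\otimes\bar M_n$, the $m(k)$ and the even functions in $\mathcal S$ act as scalars. By (2), the image has dimension at most $2^{n+1}$. So $\mathcal S\hat\otimes\bar M$ is an inductive limit of type I algebras.

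*Step 4: the proper algebra.* The map $m$ from $K(V)$ to the even part of the centre of $\bar M$ is positive, contractive and equivariant. It therefore makes $\mathcal S\hat\otimes\bar M$ a $C(\Delta)$-algebra, with $m(k)$ acting as $\omega(k)$ in the fibre at $\omega$. Put
$$Q=C_0(\Delta_0)\cdot(\mathcal S\hat\otimes\bar M).$$
As a $G$-algebra, $Q$ is an $X$-algebra.

Let $E\subset\mathcal S\hat\otimes M\subset C_b(I,\mathcal A)$ be the preimage of $Q$. Since $Q$ is nuclear, the Choi–Effros theorem gives a c.p.c. section of $q:E\to Q$. Lemma 4.1 now gives a class $\delta\in KK^G(Q,\mathcal A)$.

*Step 5: the right inverse.* Let $\mathcal S_0=C_0(-\frac12,\frac12)\subset\mathcal S$. For $f\in\mathcal S_0$ and a unit vector $v\in V$, put
$$\theta_v(f)=f\big(\mathsf x\hat\otimes1+1\hat\otimes\kappa(F_v)\big)\in\mathcal S\hat\otimes M .$$
By (2), the square of the operator in brackets is $\mathsf x^2+1-m(e_v)$. In the fibre at any $\omega\notin\Delta_0$, this square is at least $1/2$. So $\theta_v(f)$ vanishes in that fibre, and hence $\theta_v(f)\in E$.

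The family $\theta_v$ is continuous and equivariant in $v$. Taking $v=\zeta(x)$ gives a homomorphism of $X$-algebras
$$\theta:\mathcal S_0\otimes C_0(X)\to p^*E.$$
Scaling $F_v$ to zero is a homotopy from $p^*\mathrm{ev}_1\circ\theta$ to the pullback of the inclusion $\mathcal S_0\to\mathcal S\to\mathcal A$. Therefore
$$p^*(d\delta)\circ p^*q\circ\theta=p^*d\circ p^*\mathrm{ev}_1\circ\theta$$
is the class of $\mathcal S_0\to\mathcal S$, which is invertible. Let $P_0$ be the suspension of $Q$, and obtain $D_0$ from $d\delta$ by Bott periodicity. ∎

### 4.3. From a split morphism to an invertible one

We imitate Milnor's infinite join. Let $h:[0,1]\times X\times_ZX\to X$ be an equivariant homotopy from the first projection to the second.

Suppose we have an $X$-algebra $P_n$ and a class $D_n\in KK^G(P_n,\mathbf 1)$. Make $C[0,1]\otimes P_n\otimes P_0$ an $X$-algebra through $h$. Then
$$\big((1\otimes D_0)\mathrm{ev}_0,\ -(D_n\otimes1)\mathrm{ev}_1\big):C[0,1]\otimes P_n\otimes P_0\to P_n\oplus P_0$$
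is a morphism in $KK^{G\ltimes X}$. Let $(j_n,k_n):P_n\oplus P_0\to P_{n+1}$ be its cofibre in that category.

In $KK^G$, the two evaluations are equal and invertible. This has two consequences. First,
$$j_n(1\otimes D_0)=k_n(D_n\otimes1).\tag{3}$$
Second, $(D_n,D_0)$ annihilates the displayed morphism. So there is $D_{n+1}\in KK^G(P_{n+1},\mathbf 1)$ with $D_{n+1}j_n=D_n$ and $D_{n+1}k_n=D_0$.

Apply $p^*$ to (3) and precompose with $1\otimes\Theta$. With $\Theta_{n+1}=p^*k_n\circ\Theta$, we obtain
$$p^*j_n=\Theta_{n+1}\circ p^*D_n,\qquad p^*D_{n+1}\circ\Theta_{n+1}=1.\tag{4}$$

Let $P$ be the homotopy colimit of $(P_n,j_n)$ in $KK^{G\ltimes X}$. It is an $X$-algebra. By (F1), it is also the homotopy colimit in $KK^G$. So some $D\in KK^G(P,\mathbf 1)$ restricts to all the $D_n$.

Let $C$ be any $X$-algebra. By (4), the classes $p^*D_n$ induce a pro-isomorphism from the constant tower $KK_*^{G\ltimes X}(p^*\mathbf 1,C)$ to the tower $KK_*^{G\ltimes X}(p^*P_n,C)$. Hence $\varprojlim^1$ vanishes, and the Milnor sequence shows that composition with $p^*D$ is bijective. So $p^*D$ is invertible. This proves Theorem 2. ∎

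In particular, $D\otimes1_A$ is invertible for every proper algebra $A$.

## 5. Localization algebras

Let $X$ be proper with open anchor map, and let $\mathcal E$ be an $X$-module over $B$. Let $\Lambda(\mathcal E)$ be the closure of the set of $T\in C_b(I,K(\mathcal E))$ such that:

- $T=\chi T\chi$ for some $\chi\in C_c(X)$;
- $[\phi,T]\sim0$ for all $\phi\in C_0(X)$.

It contains the contractible ideal $J_0=C_0(I,K(\mathcal E))$.

Call a separable invariant $C^*$-subalgebra $A\subset\Lambda(\mathcal E)$ *admissible* if $J_0\subset A$ and $C_0(X)A\subset A$. Any countable family of separable invariant submodules of $\Lambda(\mathcal E)$ lies in an admissible algebra. Let $RL(\mathcal E)$ be the directed union of the admissible algebras. Define
$$L_X(B)=RL(H\otimes B),\qquad \varepsilon_B=\mathrm{ev}_1 .$$
We abbreviate $L_X$ to $L$. Tensor products and crossed products are formed termwise. For groups, $RL(\mathcal E)$ is the $G$-continuous part of $\Lambda(\mathcal E)$, as in [N].

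A *cover* $\mathcal E\to\mathcal E'$ is a strongly\* continuous family of invariant adjointable isometries satisfying (1). Covers can be composed. Conjugation by a cover maps $RL(\mathcal E)$ to $RL(\mathcal E')$. Any two covers $W',W''$ induce the same morphism, by the homotopy $\cos\vartheta\,W'\oplus\sin\vartheta\,W''$.

Every $X$-module $\mathcal E$ over $B$ has a cover into $H\otimes B$. To construct it, use the original fields of Lemma 3.3, followed by the isometry of Lemma 3.1 on the second factor. So there is a canonical morphism
$$\iota_{\mathcal E}:RL(\mathcal E)\to L(B).$$
It is compatible with evaluation at $1$. It is invertible whenever there is a cover in the opposite direction. In particular, for groups any universal module of [N] may replace $H$.

An equivariant map $X\to X'$ turns $X$-modules into $X'$-modules. Together with $\iota$, this defines $L_X(B)\to L_{X'}(B)$.

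For an $X$-algebra $A$, the family $\eta_t$ is a homomorphism $\eta_A:A\to L(A)$ with $\varepsilon_A\eta_A=1$.

**Lemma 5.1.** $L$ extends to a functor on $KK^G$, and $\varepsilon$ is a natural transformation. The functor takes semisplit extensions to long exact sequences and commutes with suspension. It sends the Morita class of a $G$-Hilbert $B$-module $\mathcal F$ to $\iota_{H\otimes\mathcal F}$.

*Proof.* Equivariant c.p.c. maps act pointwise on localization algebras, since they induce $C_0(X)$-bimodule maps on $K(H)\otimes-$.

Let $q:C\to C'$ have an equivariant c.p.c. section $\tau$. The admissible algebras $A\subset L(C)$ with $\tau qA\subset A$ are cofinal. They give semisplit extensions
$$0\to(1-\tau q)A\to A\to qA\to0,$$
whose outer terms are cofinal in $L(\ker q)$ and $L(C')$. This gives the long exact sequences and split exactness.

If $\mathcal F$ is full, Lemma 3.1 gives covers
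$$H\otimes B\to H\otimes\mathcal V\otimes B\cong H\otimes\mathcal V\otimes\mathcal F\to H\otimes\mathcal F .$$
So $\iota_{H\otimes\mathcal F}:L(K(\mathcal F))\to L(B)$ is invertible. Corner inclusions are induced by constant covers, so $L$ is stable.

Higson's theorem, applied to $C\mapsto KK^G(A,L(B\otimes C))$ for each $A$, now gives homotopy invariance. Hence (F2) applies.

The two corners of $K(\mathcal F\oplus B)$ give the claim about Morita classes. The long exact sequences of the cone extension show that the natural map $SL(B)\to L(SB)$ is invertible. ∎

We record one consequence.

**(H)** Let $\mathcal F$ be an $X$-module over $B[0,1]$, with ends $\mathcal F_0$ and $\mathcal F_1$. Then the two morphisms $RL(\mathcal F)\to RL(\mathcal F_i)\to L(B)$ agree.

Indeed, a cover $\mathcal F\to H\otimes B[0,1]$ restricts to covers at both ends, and $L$ is homotopy invariant.

## 6. Proof of Theorem 3

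The action of $C_0(X)$ on an admissible algebra is only asymptotically central. We first show that such an algebra is nevertheless equivalent to a proper one.

**Proposition 6.1.** For every admissible $A\subset RL(\mathcal E)$, the morphism $D\otimes1_A:P\otimes A\to A$ is invertible.

*Proof.* Complete $D$ to an exact triangle $P\to\mathbf 1\xrightarrow{\nu}N$. Then $p^*N\cong0$, so $N\otimes P\cong0$.

It suffices to prove that $\nu\otimes1_A=0$. For then $A$ is a retract of $P\otimes A$. So $N\otimes A$ is a retract of $N\otimes P\otimes A\cong0$.

By Bott periodicity we may assume $N=C_0(0,1)\otimes N'$. Then $\nu$ corresponds to an odd cycle $(\mathcal M,e)$ over $N'$. We write odd cycles using a self-adjoint operator $e$ that is an invariant projection modulo locally compact operators. The even class $\nu$ is represented by two copies of $\mathcal K=C_0(0,1)\otimes\mathcal M$, with off-diagonal operator
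$$T(\vartheta)=1-e+\exp(2\pi i\vartheta)\,e .$$
For an operator over $X$, "locally compact" means compact after multiplication by any element of $C_0(X)$.

*Claim.* After adding a degenerate cycle to $(\mathcal M,e)$, there is an invariant unitary $T'$ on $p^*\mathcal K$ such that $T'-p^*T$ is locally compact.

Since $p^*\nu=0$, there is a homotopy of odd cycles $(\tilde{\mathcal M},\tilde e)$ from $p^*(\mathcal M,e)$ to the zero cycle. Average $\tilde e$ with $c^2$. This gives an invariant locally compact perturbation $\bar e$. The unitary $\exp(2\pi i\bar e)$ is invariant and differs from $1$ by a locally compact operator.

Put $\mathcal M'=\mathcal V\otimes N'$. Lemma 3.1 gives an invariant isometry $J:\tilde{\mathcal M}\to p^*\mathcal M'[0,1]$. The unitary
$$1+J\big(\exp(2\pi i\bar e)-1\big)J^*$$
is a path ending at $1$. At the other end, rotate the isometry $J(0)$ to the inclusion of $p^*\mathcal M$ in $p^*(\mathcal M\oplus\mathcal M')$.

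Now replace $(\mathcal M,e)$ by $(\mathcal M\oplus\mathcal M',e\oplus0)$, and put $e'=\bar e(0)\oplus0$. We have obtained a path of invariant unitaries $v(\vartheta)$ from $1$ to $\exp(2\pi ie')$. For every $\phi\in C_0(X)$, the path $\phi(v-1)$ is norm-continuous and consists of compact operators. Put
$$T'(\vartheta)=\exp(2\pi i\vartheta e')\,v(\vartheta)^*.$$
This invariant unitary agrees with $p^*T(\vartheta)$ modulo locally compact operators, and both equal $1$ at $\vartheta=0,1$. This proves the claim.

The nondegenerate equivariant map $C_0(X)\to M(A)$ makes $T'$ act on $\mathcal K\otimes A$. Put $R=T'-p^*T$. For $\chi\in C_c(X)$, the operator $R\chi=\chi R$ is a norm limit of sums $\sum k_i\otimes\phi_i$ with $k_i\in K(\mathcal K)$ and $\phi_i\in C_0(X)$. Hence, for $a\in A$,
$$Ra,\ aR\in K(\mathcal K)\otimes A,\qquad [T',a]=[R,a]\in K(\mathcal K)\otimes J_0 .$$

So $T'$ also represents $\nu\otimes1_A$, and this cycle is degenerate modulo $J_0$. The module
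$$\{f\in C([0,1],\mathcal K\otimes A):f(1)\in\mathcal K\otimes J_0\}$$
gives a homotopy from the cycle to its restriction to $\mathcal K\otimes J_0$. Thus $\nu\otimes1_A$ comes from $KK^G(A,N\otimes J_0)$. This group vanishes because $J_0$ is contractible. ∎

Now let $X=\underline EG$. Define $\beta_B:L(\mathbf 1)\otimes B\to L(B)$ by $S\otimes b\mapsto(S_t\otimes b)_t$.

**Lemma 6.2.** The morphisms $\beta_B\circ(1\otimes\varepsilon_B)$ and $\varepsilon_{\mathbf 1}\otimes1$ from $L(\mathbf 1)\otimes L(B)$ to $L(B)$ are equal.

*Proof.* For $i=1,2$, let $\mathcal E_i$ be $H\otimes H\otimes B$ with $C_0(X)$ acting on the $i$-th factor. Consider the four homomorphisms that send $S\otimes T$ to
$$S_t\otimes T_1\in RL(\mathcal E_1),\quad S_t\otimes T_t\in RL(\mathcal E_1),\quad S_t\otimes T_t\in RL(\mathcal E_2),\quad S_1\otimes T_t\in RL(\mathcal E_2),$$
each followed by $\iota$.

The first is $\beta_B(1\otimes\varepsilon_B)$ and the last is $\varepsilon_{\mathbf 1}\otimes1$. To see this, replace the copy of $H$ on which $C_0(X)$ does not act by $H\oplus\mathbf 1$, and compare the two corners.

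The first two agree by (H), using $S_t\otimes T_{1+\vartheta(t-1)}$. The last two agree in the same way.

For the middle two, let $C_0(X)$ act on $(H\otimes H\otimes B)[0,1]$ through an equivariant homotopy between the two projections $X\times_ZX\to X$. If $S$ and $T$ are compactly supported, then $S_t\otimes T_t$ is compactly supported in $X\times_ZX$. It also asymptotically commutes with $C_0(X\times_ZX)$. So it lies in the localization algebra of this module, and (H) applies. ∎

*Proof of Theorem 3.* Regard $P$ as an $X$-algebra. Put
$$\tilde D=L(D)\circ\eta_P:P\to L(\mathbf 1),\qquad \lambda_B=\beta_B\circ(\tilde D\otimes1_B).$$
Naturality of $\varepsilon$ gives $\varepsilon_{\mathbf 1}\tilde D=D$, and so $\varepsilon_B\lambda_B=D\otimes1_B$. Therefore
$$(1_P\otimes\varepsilon_B)\circ(1_P\otimes\lambda_B)=1_P\otimes D\otimes1_B .$$
This is invertible because $P$ is proper.

Composing Lemma 6.2 with $\tilde D\otimes1$ gives
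$$\lambda_B\circ(1_P\otimes\varepsilon_B)=D\otimes1_{L(B)}.$$
This is invertible by Proposition 6.1.

So $1_P\otimes\varepsilon_B$ has both a right and a left inverse. It is therefore invertible, and hence so is $\lambda_B$. Finally, $\lambda_B=\beta_B\circ(\lambda_{\mathbf 1}\otimes1_B)$, so $\beta_B$ is invertible too. ∎

## 7. Proof of Theorem 1

Here $X$ is any proper $G$-space with open anchor map.

**Lemma 7.1.** Let $C$ be an $X$-algebra and $\mathcal E$ an $X$-module over $B$. Let $\psi:C\to C_b(I,K(\mathcal E))$ be an asymptotic morphism with $\psi(\phi a)\sim\phi\psi(a)$ for all $\phi\in C_0(X)$. Then the second projection $\pi$ maps $E_\psi$ into $RL(\mathcal E)$, and
$$L[\psi]\circ\eta_C=\iota_{\mathcal E}\circ\pi\circ q^{-1}\in KK^G(C,L(B)).$$

*Proof.* The first assertion follows directly from the hypothesis. The hypothesis also shows that $\phi\cdot(a,f)=(\phi a,\phi f)$ makes $E_\psi$ an $X$-module over itself.

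For $(a,f)\in E_\psi$, consider the path
$$\ell\mapsto\big(a,\ (f_{\max(\ell,t)})_{t\in I}\big)$$
in $E_\psi$. It asymptotically commutes with $C_0(X)$ as $\ell\to\infty$. Conjugating it by $W_\ell$ defines a homomorphism $\Xi:E_\psi\to L(E_\psi)$ with
$$L(q)\,\Xi=\eta_C\,q,\qquad L(\mathrm{ev}_1)\,\Xi=\operatorname{Ad}W\circ\pi .$$
Since $[\psi]=\mathrm{ev}_1q^{-1}$, Lemma 5.1 gives
$$L[\psi]\,\eta_C\,q=\iota_{H\otimes\mathcal E}\circ\operatorname{Ad}W\circ\pi=\iota_{\mathcal E}\circ\pi.\qquad∎$$

**The map $\sigma$.** For $G$-compact $Y\subset X$, let $e_Y\in C_0(Y)\rtimes G$ be the cutoff projection $g\mapsto c\cdot{}^gc$. Let $\mathsf z$ be the coordinate on the circle $\mathbb T$. Put
$$\Sigma_Y=C_0(\mathbb T\setminus\{1\})\otimes C_0(Y),\qquad u_Y=1+(\mathsf z-1)e_Y .$$
The assembly map is $x\mapsto x_*[e_Y]$ in even degree. In odd degree it is $x\mapsto x_*[u_Y]$, for $x\in KK^G(\Sigma_Y,B)$.

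Define $\sigma(x)$ by applying the assembly map to $L(x)\circ\eta$. This is compatible with enlarging $Y$ and is natural in $B$. It is natural in $X$ because all covers induce the same morphism. Since $\varepsilon_BL(x)\eta=x$, the composite $\varepsilon_{B*}\sigma$ is the assembly map.

As $L$ commutes with suspension, it suffices to prove bijectivity in odd degree.

**The regular representation.** For a $G$-algebra $C$, the algebra $C\rtimes_rG$ acts on $L^2(G)\otimes C$ by invariant operators $\mathsf R(f)$, with kernels $(g,h)\mapsto g(f(g^{-1}h))$. Note that $\mathsf R(e_Y)=\zeta\zeta^*$.

If $C$ is a $Y$-algebra, there is a unitary of Hilbert $C\rtimes G$-modules
$$C\rtimes G\ \cong\ e_Y\big((L^2(G)\otimes C)\rtimes G\big)\tag{5}$$
that carries left multiplication to $\mathsf R$. This is the usual Green–Julg identification; compare [Tu] and [N, §9]. Explicitly, put $\check f(h)=h(f(h^{-1}))$ and send $f$ to $g\mapsto c\cdot g(\check f)$. Direct calculation gives
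$$\langle\check f_1,g\check f_2\rangle=(f_1^**f_2)(g),\qquad \mathsf R(f_1)\check f_2=(f_1*f_2)^{\vee}.$$
Together with $\int({}^gc)^2dg=1$, these identities show that the map is an intertwining isometry onto the range of $e_Y$.

**The inverse $\rho$.** This construction is modelled on [DWW] and [N]. Every class in $K_1(L(B)\rtimes_rG)$ is represented by a unitary
$$u\in1+M_n(A_O\rtimes_rG),\qquad A_O=\overline{C_0(O)AC_0(O)}.$$
Here $A$ is admissible, and $O\subset X$ is an invariant open set with $G$-compact closure $Y$. This holds because the algebras $A_O$ have dense union in $A$. For the same reason, two representatives of one class become homotopic after enlarging $n$, $A$ and $O$.

Put $\mathcal E=\mathbb C^n\otimes L^2(G)\otimes H\otimes B$ and $U=\mathsf R(u)$. Then $U$ is a path of invariant unitaries on $\mathcal E$. For $\phi\in C_0(X)$ acting on $H$, we have
$$\phi(U-1)\in M_n\otimes K(L^2(G))\otimes A,\qquad [\phi,U]\sim0 .$$
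Indeed, let $f$ be compactly supported in both $G$ and $X$, and let $\phi\in C_c(X)$. By properness, the kernels of $\phi\mathsf R(f)$ and $\mathsf R(f)\phi$ are compactly supported. Their difference takes values in $J_0$. The general case follows by density.

We claim that there is an asymptotic morphism $\psi:\Sigma_Y\to C_b(I,K(\mathcal E))$ with
$$\psi_t(f\otimes\phi)\sim f(U_t)\phi .\tag{6}$$
Take finitely many continuous functions $h_j\ge0$ on $\mathbb T$ with $\sum h_j^2=1$. Choose points $z_j\in\operatorname{supp}h_j$, with $z_j=1$ whenever $h_j(1)\ne0$. The map
$$f\otimes\phi\mapsto\sum_jf(z_j)\,h_j(U_t)\,\phi\,h_j(U_t)$$
is equivariant and c.p.c., and takes compact values. It vanishes when $\phi|_Y=0$. It is asymptotic to $(\sum_jf(z_j)h_j^2)(U_t)\phi$. Now refine the partitions sufficiently slowly as $t\to\infty$, and interpolate linearly between the resulting maps. This gives (6).

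Define $\rho[u]=[\psi]\in KK^G(\Sigma_Y,B)$. By (6), this is independent of the partitions and compatible with enlarging $n$, $A$ and $O$. Applying the construction over $B[0,1]$ shows that it is homotopy invariant. So $\rho$ is well defined. It is natural for $*$-homomorphisms in $B$, and hence for all morphisms by (F2).

**Proof that $\rho\sigma=1$.** By naturality, it suffices to treat $B=\Sigma_Y$ and $x=1$. Then $u=\eta(u_Y)$. By Lemma 3.3(a), it has the form above for some $O\supset Y$. We have
$$U_t=1+(\mathsf z-1)e_t,$$
where $e_t(y)$ is the projection onto $\zeta(y)\otimes\xi_t(y)$.

By Lemma 3.3(b), the asymptotic morphism (6) is asymptotic to the path of homomorphisms $f\otimes\phi\mapsto(f\otimes\phi|_Y)\,e_t$. Its class is the restriction map $\Sigma_{\bar O}\to\Sigma_Y$. This represents $x$ in the colimit.

**Proof that $\sigma\rho=1$.** By (6), Lemma 7.1 applies and gives
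$$\sigma\rho[u]=(\iota_{\mathcal E}\,\pi\,q^{-1})_*[u_Y].$$
The map $\pi$ takes values in $M_n\otimes K(L^2(G))\otimes A$. On this algebra, $\iota_{\mathcal E}$ is the Morita class followed by the inclusion of $A$. So we may compare both classes in $K_1(A\rtimes_rG)$.

The quotient $\bar A=A/J_0$ is an $X$-algebra, so its full and reduced crossed products agree. Exactness of full crossed products then shows that
$$0\to J_0\rtimes_rG\to A\rtimes_rG\to\bar A\rtimes_rG\to0$$
is exact. Its ideal is contractible, so we may compare the classes in $K_1(\bar A\rtimes_rG)$.

Modulo $J_0$, the morphism $\pi q^{-1}$ is the homomorphism $f\otimes\phi\mapsto f(\mathsf R(\bar u))\phi$. It sends $u_Y$ to $1+(\mathsf R(\bar u)-1)e_Y$. By (5), applied to the $Y$-algebra $C_0(O)\bar A$, the class of this unitary is $[\bar u]$. This proves Theorem 1. ∎

## 8. Proof of Corollary 4

**(1)** Combine Theorems 1 and 3.

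**(2)** The algebra $P\otimes A$ is always proper. So $A$ is equivalent to a proper algebra exactly when $D\otimes1_A$ is invertible. This condition defines a localizing subcategory.

Suppose $p^*N\cong0$. Then $P\otimes N\cong0$, so any $x:A\to N$ satisfies
$$x\circ(D\otimes1_A)=(D\otimes1_N)\circ(1_P\otimes x)=0.$$
Hence $x=0$ when $A$ is proper. For arbitrary $B$, the cone of $P\otimes B\to B$ is annihilated by $p^*$. This proves complementarity.

For a group, every compact subgroup fixes a point of $X$, so $D$ is a weak equivalence. Proper algebras lie in $\langle\mathcal{CI}\rangle$ by [MN, Corollary 7.3], and compactly induced algebras are proper. This gives the remaining assertions.

**(3)** The map $\mathrm{ev}_1:L(\mathbf 1)\to K(H)$ is semisplit: multiply constant paths by a bump function. Apply the resulting six-term sequence, together with Theorem 3 and part (1).

**(4)** By definition, a localized element is the evaluation at $1$ of a Kasparov cycle over a localization algebra. The cycle is defined over a separable invariant subalgebra. Enlarge this to an admissible algebra $A$ that is stable under multiplication by the grading operator. The grading of $A$ is then inner, so the element factors through the ungraded algebra $A$. By Proposition 6.1, it factors through the proper algebra $P\otimes A$. ∎
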